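\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\dt{\partial_t}
\def\p{\partial}
\def\nab{\nabla}
\def\ls{\lesssim}
\def\sg{\mathbb{D}}
\def\eb{\bar{\eta}}
\def\ep{\varepsilon}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\se{\mathcal{E}}
\def\sd{\mathcal{D}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
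\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[The threshold for shear-flow stability]{The stability threshold for viscous free boundary shear flow down an inclined plane, with and without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study horizontally periodic perturbations of the flow of a viscous layer of depth $b$ down a plane of slope $\gamma$. For all values of the parameters we prove that spectral stability implies nonlinear asymptotic stability, uniformly as the surface tension $\sigma$ vanishes, and that an unstable eigenvalue implies nonlinear instability. The initial surface need only lie in $H^{2+}$, and its decay rate is optimal. We then locate the spectrum. If $\gamma\ge 1/16$, an inclination of about $3.6^\circ$ or more, the flow is nonlinearly stable for all periods and all $\sigma\ge0$ if and only if the Benjamin--Yih condition $\gamma^2b^3\le 5/2$ holds. This equivalence is false when $0<\gamma\le 1/353$.
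\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free boundary Navier-Stokes equations}

An incompressible fluid occupies the region $-b<x_3<\eta(x_1,x_2,t)$ and has period $L_i$ in $x_i$ for $i=1,2$. We choose units in which the viscosity and the normal component of gravity equal one, and we write $\gamma\ge0$ for the slope of the bottom. The velocity $\bar u$, the pressure $\bar p$, and the surface satisfy
\begin{equation}\label{ns}
\begin{cases}
\dt \bar u+\bar u\cdot\nab\bar u+\nab\bar p=\Delta\bar u+\gamma e_1-e_3,\quad \diverge\bar u=0 & \text{in the fluid}\\
(\bar pI-\sg\bar u)\N=-\sigma\mathfrak H(\eta)\N,\quad \dt\eta=\bar u\cdot\N & \text{on }\{x_3=\eta\}\\
\bar u=0&\text{on }\{x_3=-b\}.
\end{cases}
\end{equation}
Here $\sg u=\nab u+\nab u^T$, $\N=(-\nab\eta,1)$, $\mathfrak H(\eta)=\diverge(\nab\eta/|\N|)$, and $\sigma\ge0$. The mean of $\eta$ is conserved, and we take it to be zero.

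\subsection{Steady shear solution}

The triple $\bar u=\frac\gamma2(b^2-x_3^2)e_1$, $\bar p=-x_3$, $\eta=0$ solves \eqref{ns}. From now on we measure length in units of $b$ and time in units of $b^2$. The Reynolds number, gravity, and surface tension then become
\[
R=\gamma b^3/2,\qquad G=b^3,\qquad S=\sigma b.
\]
In the frame that moves with the undisturbed surface, the shear profile is $V(z)=-Rz^2$, where $z=x_3\in(-1,0)$. The long-wave analysis of Benjamin \cite{benjamin} and Yih \cite{yih} predicts stability up to $R=5/(4\gamma)$, that is, when
\begin{equation}\label{BY}
\gamma^2b^3\le 5/2,\quad\text{or equivalently}\quad 8R^2\le 5G.
\end{equation}
We ask whether \eqref{BY} is the true threshold for the nonlinear problem.

\subsection{Previous work}

The closest result is due to Tice \cite{tice}. He proved asymptotic stability when $\gamma$ lies below an unspecified constant that depends on the depth and the periods. The decay is exponential for fixed $\sigma>0$. Uniformly in $0\le\sigma\le1$, he obtained algebraic decay for data $(u_0,\eta_0)\in H^{4N}\times H^{4N+1/2}$, $N\ge3$, subject to a hierarchy of compatibility conditions. His proof extends the work of Guo-Tice \cite{guo_tice} and Tan-Wang \cite{tan_wang} on the case $\gamma=0$. Also for $\gamma=0$, Gui \cite{gui} used spaces with little normal regularity to dispense with the nonlinear compatibility conditions. Earlier stability results on an incline require $\sigma>0$. They include the small-parameter theorem of Nishida-Teramoto-Win \cite{ntw}, Sun's two-dimensional theorem under spectral hypotheses, and Padula's conditional results; see \cite[Section 1.4]{tice} for the last two.

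The linear problem has mostly been studied formally or numerically. Higher-order long-wave expansions go back to Benney \cite{benney}. Kida \cite{kida} found that long waves cease to be the critical disturbances at inclinations below about $0.16^\circ$. Nishida-Teramoto-Yoshihara \cite{nty} developed a computer-aided method for following an eigenvalue. Recently, Abraham-Wheeler \cite{aw} constructed the neutral curve rigorously for small wavenumber and for small Reynolds number, and used it to produce roll waves. We know of no earlier proof that \eqref{BY} excludes instability at every wavenumber.

\subsection{Reformulation in a flattened coordinate system}

Let $\Sigma$ be the torus with periods $L_i/b$, and identify it with the top of $\Omega=\Sigma\times(-1,0)$. Write $D=-i(\p_1,\p_2)$. Fix a smooth $\chi(z)$ that equals $1$ near $z=0$ and vanishes for $z\le-1/2$, and set
\[
\eb=\chi e^{z|D|}\eta,\quad \Phi=(x_1,x_2,z+\eb),\quad J=1+\p_3\eb,\quad \p_i^\A=\p_i-J^{-1}\p_i\eb\,\p_3\quad(i=t,1,2,3).
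\]
A subscript $\A$ indicates that an operator is built from the $\p_i^\A$. Let $(u,p)$ be the perturbation of the shear flow, composed with $\Phi$, and let $u_h=(u_1,u_2)$. Then \eqref{ns} becomes
\begin{equation}\label{flat}
\begin{cases}
\dt^\A u+(u+V(z+\eb)e_1)\cdot\nab_\A u+V'(z+\eb)u_3e_1+\nab_\A p=\diverge_\A\sg_\A u&\text{in }\Omega\\
\diverge_\A u=0&\text{in }\Omega\\
(pI-\sg_\A u)\N=(G\eta-S\mathfrak H(\eta))\N-2R\eta(\N_3e_1+\N_1e_3)&\text{on }\Sigma\\
\dt\eta+v\cdot\nab\eta=u_3,\qquad v:=u_h-R\eta^2e_1&\text{on }\Sigma\\
u=0&\text{on }\{z=-1\}.
\end{cases}
\end{equation}

\section{Main results and discussion}

\subsection{Notation and definitions}

\textbf{Constants:} The numbers $\gamma,b,L_1,L_2$ and $3/2<s_0<s$ are fixed, and $\sigma$ ranges over a compact set $\J\subset[0,\infty)$. Constants may depend on these choices but not on $\sigma\in\J$.

\textbf{Norms:} We write $\xi$ for a horizontal frequency and $\omega=\langle\xi\rangle$. The norm of $H^r(\Sigma)$ is $\norm{\cdot}_r$. The space $H^{r,j}$ has norm $\norm{F}_{r,j}=\norm{\langle D\rangle^rF}_{H^j(\Omega)}$, where $H^{-1}(\Omega)=(H^1_0(\Omega))^*$. On a time interval we set
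\[
\PP^r=L^2H^{r-1,2}\cap H^1H^{r-1,0}\subset C^0H^{r-1,1},\qquad \Q^r=L^2H^{r-1,1}\cap H^1H^{r-1,-1}.
\]

\textbf{Energy and dissipation functionals:} Let $\G=G+S|D|^2$. For $Z=(u,p,\eta)$, with time norms taken over $[n,n+1]$, we define
\begin{align*}
\se^r_n&=\norm{\eta}_{L^\infty H^{r+1/2}}+\sqrt S\norm{\eta}_{L^\infty H^{r+1}},\\
\sd^r_n&=\norm{u}_{\PP^r}+\norm{p}_{L^2H^{r-1,1}}+\norm{\G\eta}_{L^2H^{r-1/2}}+\norm{\dt\eta}_{L^2H^{r-1/2}}.
\end{align*}
The data are measured by $\I^r=\norm{u_0}_{r-1,1}+\norm{\eta_0}_{r+1/2}+\sqrt S\norm{\eta_0}_{r+1}$. They are \emph{admissible} if $\int_\Sigma\eta_0=0$, $\diverge_\A u_0=0$, and $u_0=0$ on the bottom. Given $\kappa\ge0$ and $\nu>0$, we put
\begin{align*}
\norm{Z}_\X&=\sup_{s_0\le r\le s}\Big(\sup_n e^{\kappa n}(1+n)^{s-r}\se^r_n+\norm{e^{\kappa n}(1+n)^{s-r+1/2}\sd^r_n}_{\ell^2}\Big),\\
[Z]_{r,\nu}&=\norm{e^{-\nu n}(\se^r_n+\sd^r_n)}_{\ell^2}.
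\end{align*}

\textbf{Spectrum:} Let $\C u=V\p_1u+V'u_3e_1$. At frequency $\xi$, let $\W_\xi$ be the space of $\psi\in H^1((-1,0);\mathbb C^3)$ with $i\xi\cdot\psi_h+\p_3\psi_3=0$ and $\psi(-1)=0$. Its inner product is $(u,\psi)_1=\frac12\int\sg u:\overline{\sg\psi}$. The linearization of \eqref{flat}, with forcing $(F,\Gamma)$, is
\begin{equation}\label{mode}
(\dt u+\C u,\psi)+(u,\psi)_1+\eta\,(\G\bar\psi_3-2R\bar\psi_1)(0)=(F,\psi)\quad\forall\psi\in\W_\xi,\qquad \dt\eta=u_3(0)+\Gamma.
\end{equation}
When $\xi=0$ we impose $\eta=\Gamma=0$. The generator $L_\xi$ of \eqref{mode} acts on the closure of $\W_\xi\times\mathbb C$ in $L^2\times\mathbb C$. It comes from a sectorial form with compactly embedded domain, so it has compact resolvent and generates an analytic semigroup. The flow is \emph{spectrally stable} if all eigenvalues of all the $L_\xi$ have negative real part. It is \emph{spectrally unstable} if one of them has positive real part.

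\subsection{Statement of main results}

The first two theorems place no restriction on the size of $\gamma$.

\begin{thm}\label{stable}
Suppose that the flow is spectrally stable for every $\sigma\in\J$. There exist $\ep_0,\ep_1,\delta>0$ with the following property. If $\sigma\in\J$ and the data are admissible with $\I^s\le\ep_0$, then \eqref{flat} has a global solution with $\norm{Z}_\X\ls\I^s$, where $\kappa=\delta\sqrt S$. In particular,
\begin{equation}\label{decay}
\norm{\eta(t)}_{r+1/2}+(1+t)^{1/2}\norm{u(t)}_{r-1,1}\ls(1+t)^{-(s-r)}e^{-\delta\sqrt S\,t}\,\I^s\quad\text{for }s_0\le r\le s.
\end{equation}
The solution is unique among those with $\sup_n(\se^{s_0}_n+\sd^{s_0}_n)\le\ep_1$.
\end{thm}

\begin{thm}\label{unstable}
Suppose that the flow is spectrally unstable. There exists $m_1>0$ such that for every small $\ep>0$ there are smooth admissible data with $\I^s\ls\ep$ whose solution exists up to a time $T\ls|\log\ep|$ and satisfies $\norm{u(T)}_{L^2}+\norm{\eta(T)}_{L^2}\ge m_1$.
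\end{thm}

The next theorem locates the spectrum.

\begin{thm}\label{spectrum}
The following hold.
\begin{enumerate}
\item If $\gamma^2b^3\le5/2$ and $\gamma b^3\le40$, then the flow is spectrally stable for all $L_1,L_2$ and all $\sigma\ge0$.
\item If $\gamma^2b^3>5/2$ and $\sigma\ge0$, then the flow is spectrally unstable for all sufficiently large $L_1$.
\item If $0<\gamma\le1/353$, then there exist $L_1$ and $b$ with $\gamma^2b^3<5/2$ such that the flow is spectrally unstable for all sufficiently small $\sigma\ge0$.
\end{enumerate}
\end{thm}

When $\gamma\ge1/16$, the first hypothesis in item (1) implies the second. The three theorems therefore give our main result.

\begin{cor}\label{threshold}
Let $\gamma\ge1/16$. If $\gamma^2b^3\le5/2$, then the conclusions of Theorem \ref{stable} hold for all periods and every compact $\J\subset[0,\infty)$. If $\gamma^2b^3>5/2$, then for each $\sigma\ge0$ the flow is nonlinearly unstable once $L_1$ is large. For $0<\gamma\le1/353$, condition \eqref{BY} does not imply nonlinear stability.
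\end{cor}

Our last result shows that both factors in the decay rate of $\eta$ are optimal, and it treats the limit $\sigma\to0$.

\begin{thm}\label{optimal}
In the setting of Theorem \ref{stable}, the following hold for some $c>0$.
\begin{enumerate}
\item If $\sigma=0$, then for each $t\ge0$ and $r\in[s_0,s]$ there are arbitrarily small nonzero data with $\norm{\eta(t)}_{r+1/2}\ge c(1+t)^{-(s-r)}\I^s$.
\item If $\sigma>0$, then there are arbitrarily small nonzero data with $\norm{\eta(t)}_{s+1/2}\ge c\,\I^s$ at time $t=c/\sqrt S$.
\item Suppose that $\sigma\to0$ in $\J$, and that admissible data with $\I^s\le\ep_0$ converge in $H^{s-1,1}\times H^{s+1/2}$. Then for each $r<s$ the solutions $(u,\eta)$ converge in $L^\infty([0,\infty);H^{r-1,1}\times H^{r+1/2})$ to the solution with $\sigma=0$.
\end{enumerate}
\end{thm}

\begin{remark}
The data in \cite{tice} correspond to $s=4N\ge12$. Here any $s>3/2$ is allowed, so $\eta_0$ may lie in any space $H^{s+1/2}(\Sigma)$ that embeds in the Lipschitz functions. For $s=4N$, the norm $\norm{\eta}_{4N+1/2}$ stays bounded, whereas the estimate in \cite{tice} lets it grow like $t^{1/2}$. The rate for $\norm{\eta}_{2N+4}$ improves from $t^{4-2N}$ to $t^{7/2-2N}$. Unlike \cite{tice}, we do not estimate higher normal or temporal derivatives.
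\end{remark}

\begin{remark}
We do not determine whether \eqref{BY} is the exact threshold when $1/353<\gamma<1/16$. In that range we prove stability only for $R\le20$. Theorems \ref{stable} and \ref{unstable} reduce the remaining question, apart from marginal cases, to the eigenvalue problem. The slope in Theorem \ref{spectrum}(3) agrees with the angle found by Kida \cite{kida}.
\end{remark}

\subsection{Discussion and plan of paper}

\textbf{The spectrum:} In Section \ref{sec_spec} we rule out purely imaginary eigenvalues and then deform $R$ to zero. An energy estimate suffices for short waves. For long waves no loss is affordable, so we compare the eigenfunction with a polynomial. The comparison works up to $R=20$ because the main error terms are small multiples of two orthogonal Legendre polynomials.

\textbf{Nonlinear estimates:} Only the transport term loses a derivative. In Section \ref{sec_nlin} we isolate it with Bony's paraproduct \cite{bony} and estimate the other terms in anisotropic spaces, whose use here is in the spirit of \cite{gui}.

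\textbf{A priori estimates:} The shear cannot be absorbed by the dissipation when $\gamma$ is large. At high frequency we subtract from $u$ the steady Stokes flow driven by $\eta$, in analogy with the effective velocity of compressible flow \cite{haspot}. This reveals that $\eta$ is damped at the rate $\omega^{-1}+S\omega$, whatever the shear. Section \ref{sec_lin} builds this rate into a weight depending on time and frequency, which takes the place of the two tiers of \cite{guo_tice}. Section \ref{sec_gwp} concludes with a fixed point argument.

\section{The spectrum of the linearized problem}\label{sec_spec}

\subsection{The Orr-Sommerfeld problem}

Clearly $L_0$ has only negative eigenvalues. Let $k=|\xi|>0$ and $K=k^2$. We use Squire's classical reduction. The unknowns $(u_h\cdot\xi/k,u_3,\eta)$ solve a closed two-dimensional problem in which $R$ is replaced by $R\xi_1/k$. If they vanish, then the remaining component solves a scalar equation whose energy identity gives $\re\lambda<0$. After complex conjugation we may assume $\xi_1\ge0$. It thus suffices to study the two-dimensional problem for all smaller values of $R$.

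Set $y=-z$, and write $|\cdot|$ for the norm of $L^2(0,1)$. Define
\begin{gather*}
\V=\{\psi\in H^2(0,1):\psi(1)=\psi'(1)=0\},\qquad \V_0=\{\psi\in\V:\psi(0)=0\},\\
\fa(\varphi,\psi)=\int_0^1(\varphi''+K\varphi)(\psi''+K\psi)+4K\varphi'\psi',\qquad
\fn(\varphi,\psi)=\int_0^1(y^2+c)(\varphi'\psi'+K\varphi\psi)-2y\varphi\psi'.
\end{gather*}
In this section $\norm{\psi}^2=\fa(\psi,\psi)$. On $\V_0$ we have $\norm{\psi}^2=|\psi''|^2+2K|\psi'|^2+K^2|\psi|^2$.

Let $R>0$, $\alpha=kR$, $g=(G+SK)/R^2$, and write the eigenvalue as $\lambda=-i\alpha c$. If $\eta\ne0$, write the velocity as $R\eta(\p_z\varphi,-ik\varphi)$. Then \eqref{mode} becomes
\begin{equation}\label{OS}
\fa(\varphi,\psi)-i\alpha\fn(\varphi,\psi)+i\alpha g\psi(0)=-2\psi'(0)\quad\text{for all }\psi\in\V,\qquad \varphi(0)=c.
\end{equation}
If $\eta=0$, the stream function lies in $\V_0$ and solves $\fa(\varphi,\cdot)=i\alpha\fn(\varphi,\cdot)$.

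A mode is neutral when $c$ is real. In that case $\varphi=F+iE$ with $F(0)=c$ and $E\in\V_0$, and
\begin{equation}\label{real}
\fa(F,\psi)+\alpha\fn(E,\psi)=-2\psi'(0),\qquad \fa(E,\psi)-\alpha\fn(F,\psi)+\alpha g\psi(0)=0.
\end{equation}

\subsection{Polynomial identities}

Write $\fa=\fa_0+K\fa_1+K^2\int\varphi\psi$, and let $\fn_0$ be $\fn$ with $K=0$. Define
\[
\varphi_0=(1-y)^2,\quad h=1-\tfrac32y+\tfrac12y^3,\quad \ep=1-c,\quad \varphi_\ep=\varphi_0-\ep h,\quad Y=F-\varphi_\ep\in\V_0.
\]
Then $\fa_0(\varphi_0,\psi)=-2\psi'(0)$ and $\fa_0(h,\psi)=3\psi(0)$ for $\psi\in\V$. Direct integration gives
\begin{gather*}
\norm{h}^2=3+\tfrac{27}5K+\tfrac{33}{140}K^2,\qquad \fa(\varphi_0,h)=3+6K+\tfrac{13}{60}K^2,\\
\fn_0(\varphi_\ep,h)=\tfrac85-\tfrac{20}7\ep+\tfrac65\ep^2,\qquad \int_0^1(1+y^2)\varphi_0h=\tfrac{383}{1680}.
\end{gather*}
Testing \eqref{real} with $h$ yields
\begin{align}
\ep\norm{h}^2&=6K+\tfrac{13}{60}K^2+\fa(Y,h)+\alpha\fn(E,h),\label{epsid}\\
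g&=\tfrac85-\tfrac{20}7\ep+\tfrac65\ep^2+K\int_0^1(y^2+c)\varphi_\ep h+\fn(Y,h)-\alpha^{-1}\fa(E,h).\label{gid}
\end{align}
Testing with $\psi\in\V_0$ yields
\begin{equation}\label{YE}
\fa(Y,\psi)+\alpha\fn(E,\psi)=-(\fa-\fa_0)(\varphi_\ep,\psi),\qquad \fa(E,\psi)-\alpha\fn(Y,\psi)=\alpha\fn(\varphi_\ep,\psi).
\end{equation}

We write $\ell\simeq w$ if $\ell(\psi)=\int w\psi''$ for all $\psi\in\V_0$. As $\psi$ ranges over $\V_0$, the function $\psi''$ ranges over the orthogonal complement of $y$. Hence the norm $\norm{\ell}_*$ of $\ell$ with respect to $|\psi''|$ is the distance from $w$ to $\mathbb Ry$.

The odd Legendre polynomials $P_j$ are orthogonal on $(0,1)$, with $|P_j|^2=1/(2j+1)$. They satisfy $5y^3=2P_3+3y$ and $63y^5=8P_5+28P_3+27y$. For $\psi\in\V_0$, integration by parts gives
\[
\fn_0(\psi,h)=\int_0^1\big(\tfrac32y+\tfrac12y^3-\tfrac9{20}y^5-\ep(1-h)\big)\psi'',\qquad
\fn_0(\varphi_\ep,\psi)=\int_0^1\big((2-3\ep+\tfrac32\ep^2)y^2-\tfrac\ep2y^4\big)\psi',
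\]
and $\fa_1(\varphi,\psi)=2\int\varphi'\psi'-\varphi(0)\psi'(0)$. Therefore
\begin{equation}\label{reps}
\begin{gathered}
\fa_1(h,\cdot)\simeq1+3y-y^3,\qquad \fa_1(\varphi_0,\cdot)\simeq1+4y-2y^2,\qquad \fn_0(\cdot,h)\simeq\tfrac\ep5P_3-\tfrac2{35}P_5,\\
\fn_0(\varphi_\ep,\cdot)\simeq-\tfrac2{15}\big(2-\tfrac{10}3\ep+\tfrac32\ep^2\big)P_3+\tfrac{4\ep}{315}P_5.
\end{gathered}
\end{equation}

\subsection{Neutral modes}

\begin{prop}\label{neutral}
If $0<R\le20$ and the two-dimensional problem has a purely imaginary eigenvalue, then $g<8/5$.
\end{prop}

\begin{proof}
We use Lemma \ref{oneD} throughout, together with the constants $\mu$ and $\beta_k$ defined there.

\emph{Step 1 -- The energy estimate}

For $F\in\V$ and $E\in\V_0$, integration by parts gives $\fn(F,E)-\fn(E,F)=2\int F'(2yE-\int_0^yE)$. Since $\alpha^2\le400K$ and $400\cdot19/8640<0.88$, it follows that
\begin{equation}\label{skew}
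\alpha|\fn(E,F)-\fn(F,E)|\le2\vartheta\norm{E}\norm{F},\qquad \vartheta^2:=\frac{0.88K}{2.46+4K}<1.
\end{equation}
Test the first equation in \eqref{real} with $F$ and the second with $E$. This gives
\[
\norm{F}^2+\norm{E}^2-2\vartheta\norm{E}\norm{F}\le\beta_k\norm{F}.
\]
If $\eta=0$, the same inequality holds with right side zero, so that case does not occur. Otherwise,
\begin{equation}\label{energy}
\norm{F}\le\tau\beta_k,\qquad \norm{E}\le\frac{\beta_k}{2(1-\vartheta)},\qquad \tau:=\frac1{1-\vartheta^2}=\frac{2.46+4K}{2.46+3.12K}.
\end{equation}

\emph{Step 2 -- The case $K\ge1/2$}

Let $h_k$ minimize $\norm{\cdot}$ in $\V$ subject to $h_k(0)=1$. It is $\fa$-orthogonal to $\V_0$, so $|c|\norm{h_k}\le\norm{F}$ and, by \eqref{real}, $g=\fn(F,h_k)$. Since $\norm{h_k}\le\norm{h}$, we obtain
\[
g\le\frac{\tau^2\beta_k^2}{\mu}+\tau\beta_k\norm{h}\,n_1,\qquad n_1:=\min\Big\{\frac1{12}+\frac{2}{\sqrt{180(2.46+4K)}},\ \frac1{k^2}+\frac1{k^3}\Big\}.
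\]
Here $\beta_k^2=2/k$. The quantities $\tau^2\beta_k^2/\mu$ and $n_1$ decrease with $k$, while $\tau$ increases and $\beta_k^2\norm{h}^2$ is convex in $k$. Evaluation at the endpoints gives the following upper bounds.
\[
\begin{array}{c|cccc|c}
K&\tau^2\beta_k^2/\mu&\tau&\beta_k\norm{h}&n_1&g\\\hline
{[1/2,1]}&0.845&1.158&4.157&0.154&1.59\\
{[1,4]}&0.506&1.236&5.33&0.142&1.45\\
{[4,12]}&0.179&1.265&7.67&0.119&1.34
\end{array}
\]
For $K\ge12$ we have $\tau\le1.283$, and $\beta_k\norm{h}(k^{-2}+k^{-3})$ is decreasing and at most $0.83$. Hence $g\le1.25$ in that range.

\emph{Step 3 -- Bounds on the error terms for $K\le1/2$}

Now $\vartheta\le0.3141$, $\tau\le1+0.36K$, and $\beta_k\le2$. Thus $c^2\le4\tau^2/(3+4K)\le4/3$, and so $|c|\le1.155$. Set $n_0=0.0173+0.04K$. We claim that
\begin{equation}\label{duals}
\begin{gathered}
\norm{\fa(h,\cdot)}_*\le0.63K,\qquad \norm{(\fa-\fa_0)(\varphi_\ep,\cdot)}_*\le0.84K,\qquad \norm{\fn(\varphi_\ep,\cdot)}_*\le0.156,\\
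\norm{\fn(\cdot,h)}_*\le n_0+0.076|\ep|,\qquad |\fn(\psi,\phi)|\le0.15|\psi''||\phi''|\quad\text{for }\psi,\phi\in\V_0.
\end{gathered}
\end{equation}
To check this, write $\varphi_\ep=ch+q$, where $q=-y(1-y)^2/2\in\V_0$. We have $|q''|=1$, $|q|\le0.049$, $|h|\le0.486$, and $|y^2h|\le0.05$. Moreover, $\psi\mapsto\int w\psi$ has norm at most $|w|/\sqrt{237}$. By \eqref{reps}, the five quantities in \eqref{duals} are bounded, in order, by
\begin{gather*}
0.611K+0.032K^2,\qquad 0.63|c|K+\frac K{10}+\frac{K^2}{237},\qquad 0.129+0.054K,\\
\frac{2}{35\sqrt{11}}+\frac{|\ep|}{5\sqrt7}+0.04K,\qquad \Big((1+|c|)\Big(\frac1{20}+\frac K{237}\Big)+\frac2{\sqrt{20\cdot237}}\Big)|\psi''||\phi''|.
\end{gather*}
For the third we used that $|2-\frac{10}3\ep+\frac32\ep^2|\le2.553$ on $[-0.155,2.155]$. The claim follows.

Test \eqref{YE} with $Y$ and $E$, add, and use \eqref{skew}. We find
\[
0.6859(\norm{Y}^2+\norm{E}^2)\le k(0.594\norm{Y}+3.12\norm{E}).
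\]
This confines $(\norm{Y},\norm{E})$ to a disc, in which $\norm{Y}\le2.75k$ and $\norm{E}\le4.6k$. Combining these bounds with \eqref{energy} and with the two equations in \eqref{YE} taken separately, we get
\[
\alpha\norm{E}\le\min\{92K,29.2k\},\qquad \norm{Y}\le\min\{15K,2.75k\},\qquad \norm{E}\le0.45\alpha.
\]
Consequently,
\begin{equation}\label{errors}
0.63K\norm{Y}+n_0\alpha\norm{E}\le2.8K\quad\text{and}\quad n_0\norm{Y}\le0.3K.
\end{equation}
Indeed, for $k\le1/4$ we use $n_0\le0.0198$, $\alpha\norm{E}\le92K$, and $\norm{Y}\le\min\{15K,0.69\}$. For $1/4\le k\le1/\sqrt2$, the two left sides are at most $K(2.91k+0.51/k)$ and $K(0.11k+0.048/k)$. The expressions in parentheses are convex, so it is enough to check the endpoints.

\emph{Step 4 -- Conclusion for $K\le1/2$}

By \eqref{epsid}, \eqref{duals}, and \eqref{errors},
\[
\big|\ep\norm{h}^2-6K-\tfrac{13}{60}K^2\big|\le2.8K+2.22k|\ep|.
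\]
Since $3+5.4K\le\norm{h}^2\le5.76$ and $2.22k\le1.57$, we deduce that $\ep>0$, and then that
\[
0.43K\le\ep\le\frac{8.91K}{3+5.4K-2.22k}\le1.1.
\]
In this range $|\varphi_\ep(y)|\le\varphi_0(y)$ and $|c|\le1$, so the integral in \eqref{gid} is at most $0.23$. We also have $\frac{20}7-0.076\norm{Y}\ge2.7$. Hence \eqref{gid} gives
\[
g-\tfrac85\le-2.7\ep+1.2\ep^2+(0.23+0.3+0.29)K.
\]
The right side decreases in $\ep$ on $[0,1.1]$. Its value at $\ep=0.43K$ is at most $-0.2K$.
\end{proof}

\subsection{Proof of the spectral theorem}

\begin{proof}[Proof of Theorem \ref{spectrum}]
\emph{Item (1).} The hypotheses say that $R\le20$ and $8R^2\le5G$. Fix $k,G,S$, and let the Reynolds number vary over $[0,R]$. At Reynolds number zero, the energy identity puts every eigenvalue in the open left half-plane. At positive values we have $g\ge8/5$, so Proposition \ref{neutral} excludes eigenvalues on the imaginary axis. The forms depend analytically on the parameter and are uniformly sectorial. Eigenvalues in the right half-plane are therefore uniformly bounded and move continuously. Their number is constant, and hence zero.

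\emph{Item (2).} At $K=\alpha=0$, problem \eqref{OS} has the solution $\varphi_0$, and its linearization is the invertible form $\fa_0$. The implicit function theorem gives a solution that is analytic in $(K,\alpha,g)$ near $(0,0,g_0)$, for any $g_0$. Changing the sign of $\alpha$ conjugates it. Hence $\im c=\alpha\Psi(K,\alpha^2,g)$ with $\Psi$ analytic, and testing with $h$ shows that $\Psi(0,0,g)=(8/5-g)/3$. Since $\re\lambda=\alpha\im c$, the mode with $k=2\pi b/L_1$ is unstable for large $L_1$ whenever $G/R^2<8/5$.

\emph{Item (3).} Near $(0,0,8/5)$, we have $\Psi>0$ exactly when $g<g_N(K,\alpha^2)$, where $g_N$ is analytic. On the surface $g=g_N$, the identities \eqref{epsid}--\eqref{YE} hold. We expand them to first order in $(K,\alpha^2)$, evaluating $\fn_0$ at $c=1$.

By \eqref{YE} and \eqref{reps}, the leading term of $E/\alpha$ is $E_1=-y(1-y^2)^2/30$, for which $E_1''=-\frac4{15}P_3$. Orthogonality gives $\fn_0(E_1,h)=0$, so \eqref{epsid} shows that $\ep=2K$ to first order. Let $h_*\in\V_0$ satisfy $h_*''=-\frac2{35}P_5$. To first order,
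\[
\fn(Y,h)=\fa_0(Y,h_*)=-K\fa_1(\varphi_0,h_*)-\alpha^2\fn_0(E_1,h_*).
\]
We have $30\,\fn_0(E_1,\cdot)\simeq y-\frac73y^3+\frac35y^5+\frac37y^7$. The integrals of $P_5$ against $1,y^2,y^5,y^7$ are $\frac1{16},-\frac1{192},\frac8{693},\frac8{429}$. Thus
\[
\fa_1(\varphi_0,h_*)=-\tfrac1{240},\qquad \fn_0(E_1,h_*)=-\tfrac{32}{1126125},\qquad \fa_1(h,E_1)=\tfrac{17}{350}.
\]
Insert these in \eqref{gid} and note that $-\frac{40}7+\frac{383}{1680}+\frac1{240}-\frac{17}{350}=-\frac{7743}{1400}$. For fixed $R$ we obtain
\[
g_N=\frac85+\Big(\frac{32}{1126125}R^2-\frac{7743}{1400}\Big)k^2+O(k^4).
\]
The coefficient of $k^2$ is positive when $R^2>49826205/256$, and in particular when $R\ge441.25$.

Let $0<\gamma\le1/353$, $\sigma=0$, and $\gamma^2b^3=5/2$. Then $g=8/5$ and $R=5/(4\gamma)\ge441.25$, so every small $k$ is unstable. Fix such a $k$. By continuity it remains unstable when $b$ is decreased slightly and $\sigma$ is small. We take $L_1=2\pi b/k$.
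\end{proof}

\section{Estimates of the nonlinearities}\label{sec_nlin}

\subsection{The transport term}

For a real vector field $v$ on $\Sigma$, define
\[
\widehat{T_v\eta}(\xi)=\sum_{\zeta:\ 4|\xi-\zeta|\le|\xi|+|\zeta|}\hat v(\xi-\zeta)\cdot i\zeta\,\hat\eta(\zeta),\qquad j(v,\eta)=T_v\eta-v\cdot\nab\eta.
\]
The function $T_v\eta$ has mean zero. In the sum defining $T_v$ we have $|\xi|\approx|\zeta|$, and in the sum defining $j$ we have $|\xi|+|\zeta|\ls|\xi-\zeta|$. Functions in $H^{s_0-1/2}$ have summable Fourier coefficients. Young's inequality therefore gives, for $r\in\mathbb R$ and $a\ge0$,
\begin{equation}\label{para}
\norm{T_v\eta}_r\ls\norm{v}_{s_0-1/2}\norm{\eta}_{r+1},\qquad
\norm{j}_a\ls\min\{\norm{v}_a\norm{\eta}_{s_0+1/2},\ \norm{v}_{a+1}\norm{\eta}_{s_0-1/2}\}.
\end{equation}

Let $W(\omega)>0$ satisfy $|W'|\ls W/\omega$. Symmetrizing in $\xi$ and $\zeta$ replaces the factor $W(\xi)^2\zeta$ in $(WT_v\eta,W\eta)$ by $W(\xi)^2\zeta-W(\zeta)^2\xi$. This is $O(|\xi-\zeta|W(\xi)W(\zeta))$ on the range of summation. Hence
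\begin{equation}\label{comm}
|\re(WT_v\eta,W\eta)_{L^2}|\ls\norm{v}_{s_0+1/2}\norm{W\eta}_0^2.
\end{equation}

\subsection{The forcing terms}

Let $\Pi$ remove the mean on $\Sigma$. We will write \eqref{flat} in the form
\begin{equation}\label{linear}
\begin{cases}
\dt u+\C u+\nab p-\diverge\sg u=f,\quad\diverge u=d&\text{in }\Omega\\
(pI-\sg u)e_3=\G\eta\,e_3-2R\eta\,e_1+H,\quad \dt\eta+T_v\eta=\Pi(u_3+j)&\text{on }\Sigma\\
u=0&\text{on }\{z=-1\},
\end{cases}
\end{equation}
where $H$ is defined on all of $\Omega$ and $d$ vanishes for $z<-1/2$. On $[n,n+1]$ we set
\[
\Y^r_n=\norm{f}_{L^2H^{r-1,0}}+\norm{(d,H)}_{\Q^r}+\norm{j}_{L^2H^{r+1/2}},\qquad \K_n=\norm{v}_{L^2H^{s_0+1/2}}.
\]

Let $\Theta$ denote any power series in $(\eb,\nab\eb)$ that converges near zero and whose coefficients are polynomials in $z$ of bounded degree. Let $B$ denote such a series without constant term. Expanding the momentum equation shows that $f$ is a sum of terms
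\begin{equation}\label{fterms}
B\nab^2u,\quad B\nab p,\quad B\nab u,\quad Bu,\quad \Theta\nab^2\eb\,\nab u,\quad \Theta\dt\eb\,\nab u,\quad \Theta u\nab u.
\end{equation}
We take
\[
d=\diverge u-J\diverge_\A u=\nab_h\eb\cdot\p_3u_h-\p_3\eb\,\diverge_hu_h.
\]
For the stress condition, we take the dot product with $e_i+\p_i\eta\,e_3$ for $i=1,2$, and with $\N/|\N|^2$. No pressure then appears in $H$. Replacing $\eta$ by $\eb$ extends $H$ to $\Omega$, and both $d$ and $H$ are sums of terms
\begin{equation}\label{Hterms}
B\nab w\quad\text{with }w\in\{u,S\nab\eb\},\qquad\text{and}\qquad B\eb.
\end{equation}
Finally, $v$ is as in \eqref{flat} and $j=j(v,\eta)$. The projection $\Pi$ has no effect on a solution, because $\int_\Sigma(u_3-v\cdot\nab\eta)=\int_\Omega J\diverge_\A u=0$.

\begin{thm}\label{nlin}
Suppose that $\se^{s_0}_n+\sd^{s_0}_n\le\ep$ for both $Z$ and $\tilde Z$, where $\ep$ is small. Then
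\begin{equation}\label{tame}
\K_n\ls\sd^{s_0}_n,\qquad \Y^s_n\ls(\se^{s_0}_n+\sd^{s_0}_n)\sd^s_n+\se^s_n\sd^{s_0}_n.
\end{equation}
Moreover, the difference of the forcing terms generated by $Z$ and $\tilde Z$ satisfies
\begin{equation}\label{lip}
\Y^{s_0-1}_n\ls\ep\,(\se^{s_0-1}_n+\sd^{s_0-1}_n)[Z-\tilde Z],
\end{equation}
and $\norm{v-\tilde v}_{L^2H^{s_0-1/2}}\ls(\se^{s_0-1}_n+\sd^{s_0-1}_n)[Z-\tilde Z]$.
\end{thm}

\begin{proof}
At level $r$, write $\mathsf A=H^{r-1,1}$, $\mathsf L=H^{r-1,0}$, and $\mathsf M=H^{r-1,-1}$. The Fourier transform shows that $\norm{\eb}_{r,i}\ls\norm{\eta}_{r+i-1/2}$ for $i\ge-1$. Hence $\se^r_n$ controls $(\eb,\nab\eb)$ in $L^\infty\mathsf A$ and $\nab^2\eb$ in $L^\infty\mathsf L$. Likewise, $\sd^r_n$ controls
\[
w\in L^\infty\mathsf A,\qquad \nab w,\ \eb\in L^2\mathsf A\cap L^\infty\mathsf L,\qquad \dt\eb\in L^2\mathsf A,\qquad \nab^2w,\ \dt w,\ \nab p,\ \dt\nab\eb\in L^2\mathsf L.
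\]

By Lemma \ref{product}, multiplication maps $\mathsf A\times\mathsf A\to\mathsf A$, $\mathsf A\times\mathsf L\to\mathsf L$, and $\mathsf L\times\mathsf L\to\mathsf M$. At level $s$, only one factor at a time is measured at level $s$, and the others are measured at level $s_0$. At level $s_0-1$, any chosen factor may be measured at level $s_0-1$, with the others at level $s_0$. Summing the power series, we obtain $B\in L^\infty\mathsf A$, $\nab B\in L^\infty\mathsf L$, and $\dt B\in L^2\mathsf L$, with the same structure.

The terms \eqref{fterms} now lie in $L^2\mathsf L$, and the terms \eqref{Hterms} lie in $L^2\mathsf A$. Their time derivatives
\[
\dt(B\nab w)=\nab(B\dt w)-\nab B\,\dt w+\dt B\,\nab w,\qquad \dt(B\eb)=\dt B\,\eb+B\dt\eb
\]
lie in $L^2\mathsf M$. Each product has at least two small factors, and at least one factor is controlled by the dissipation. This proves \eqref{tame} for $f$, $d$, and $H$. Measuring the difference factor at level $s_0-1$ proves \eqref{lip} for them.

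The bounds for $v$ follow from the trace theorem and the estimate $\norm{\eta^2}_a\ls\norm{\eta}_a\norm{\eta}_{s_0-1/2}$, together with the algebra property of $H^{s_0-1/2}$. In particular, $\norm{v}_{L^2H^{s+1/2}}\ls\sd^s_n+\se^s_n\sd^{s_0}_n$. The bounds for $j$ then follow from \eqref{para}, where we use the second option in the minimum for $j(v,\eta-\tilde\eta)$.
\end{proof}

\section{General a priori estimates}\label{sec_lin}

\subsection{Energy-dissipation estimates at a fixed frequency}

Define the damping rate
\[
\sa=\omega^{-1}+S\omega.
\]
It satisfies $\sa\approx\G/\omega$ and $2\sqrt S\le\sa\ls\omega$.

\begin{prop}\label{lyap}
Let $\nu\ge0$, and suppose that for $\sigma\in\J$ all eigenvalues of all the $L_\xi$ satisfy $\re\lambda<\nu$. Then there are Hermitian forms $Q_\xi\approx|\eta|^2+|u|^2/\G$ such that solutions of \eqref{mode} obey
\begin{equation}\label{Qineq}
\dt Q_\xi+c\Big(\sa Q_\xi+\frac{|u_3(0)|^2}{\sa}\Big)\le2\nu Q_\xi+2\re(\Gamma\bar\eta)+C\Big(\frac{|F|^2}{\G\omega^2}+\frac{\sa}{\omega^4}|\Gamma|^2\Big),
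\end{equation}
uniformly in $\xi$. In this proposition a bar denotes complex conjugation. For large $\omega$, the estimate holds with $\nu=0$ and without any spectral hypothesis.
\end{prop}

\begin{proof}
\emph{Step 1 -- The steady response}

Let $\omega$ be large. Korn's inequality gives $|\psi|_1^2\approx\omega^2|\psi|^2+|\p_3\psi|^2$ on $\W_\xi$, and so $|\psi(0)|^2\ls|\psi|_1^2/\omega$. Define $U\in\W_\xi$ by
\[
(U,\psi)_1=-(\G\bar\psi_3-2R\bar\psi_1)(0).
\]
Then $|U|\ls\sa\omega^{-1/2}$ and $|U_3(0)|\ls\sa$.

The antiunitary symmetry $\psi\mapsto(-\bar\psi_h,\bar\psi_3)$ of $\W_\xi$ shows that the term containing $R$ contributes a purely imaginary number to $U_3(0)$. Therefore
\[
\re U_3(0)=-\G\sup_\psi\frac{|\psi_3(0)|^2}{|\psi|_1^2}\le-c\,\sa.
\]
For the last inequality, take $\psi_3=h(-\omega z)$ on $(-1/\omega,0)$, extended by zero, and $\psi_h=i\xi\p_3\psi_3/|\xi|^2$.

\emph{Step 2 -- High frequencies}

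Set $w=u-U\eta$. Then
\[
(\dt w,\psi)+(w,\psi)_1=(F-\C w-\eta\,\C U-U\dt\eta,\psi),\qquad \dt\eta=U_3(0)\eta+w_3(0)+\Gamma.
\]
Take $\psi=w$, and use $|w|\ls|w|_1/\omega$ and $|\C w|\ls|w|_1$. For large $\omega$ we get
\begin{align*}
\dt|w|^2+|w|_1^2&\le C\big(\omega^{-2}|F|^2+\sa^2\omega^{-1}|\eta|^2+\sa^2\omega^{-3}|\Gamma|^2\big),\\
\dt|\eta|^2+c\,\sa|\eta|^2&\le C|w|_1^2/\G+2\re(\Gamma\bar\eta).
\end{align*}
Let $Q_\xi=|\eta|^2+M|w|^2/\G$, where $M$ is a large constant. The term $M\sa^2|\eta|^2/(\G\omega)\approx M\omega^{-2}\sa|\eta|^2$ is absorbed when $\omega$ is large. It remains to note that
\[
\sa|w|^2\ls|w|_1^2,\qquad |u_3(0)|^2/\sa\ls\sa|\eta|^2+|w|_1^2/\G,\qquad |U|^2\ls\G.
\]
These give \eqref{Qineq} and the stated equivalence for $Q_\xi$.

\emph{Step 3 -- Low frequencies}

Finitely many $\xi$ remain. For each of them, the analytic semigroup $e^{t(L_\xi-\nu)}$ decays exponentially. Let
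\[
Q_\xi(X)=\int_0^\infty|e^{t(L_\xi-\nu)}X|^2dt+\epsilon|X|^2,\qquad X=(u,\eta),
\]
with $\epsilon$ small. Since $\re(L_\xi X,X)\le C|X|^2$, we have $\dt Q_\xi+c|X|^2\le2\nu Q_\xi+C(|F|^2+|\Gamma|^2)$. This implies \eqref{Qineq}, because $u_3(0)=-i\xi\cdot\int u_h$ is bounded by $C|X|$. The same formula shows that a change in $\sigma$ is a bounded perturbation of $L_\xi$. Each form thus works for nearby $\sigma$, and compactness of $\J$ gives uniform constants.
\end{proof}

\subsection{The linear problem with transport}

We now regard $v,f,d,H,j$ in \eqref{linear} as given. We assume that $\diverge u_0=d(0)$, that $u_0$ vanishes on the bottom, and that $\int_\Sigma\eta_0=0$. Set
\[
\beta=s-s_0+\tfrac12>\tfrac12,\qquad \rho(t)=e^{\kappa t}(1+t)^\beta,\qquad \kappa=\delta\sqrt S.
\]

\begin{thm}\label{lin}
The following hold.
\begin{enumerate}
\item Suppose that all eigenvalues satisfy $\re\lambda<\nu'$, where $0<\nu'<\nu$. Let $r\in\mathbb R$. If $\sup_n\K_n$ is small, then \eqref{linear} has a unique solution, and
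\[
[Z]_{r,\nu}\ls\I^r+\norm{e^{-\nu n}\Y^r_n}_{\ell^2}.
\]
The same is true on $[0,N]$, uniformly in $N\in\mathbb N$.
\item If the flow is spectrally stable for $\sigma\in\J$, and $\delta$ and $\norm{\rho(n)\K_n}_{\ell^2}$ are small, then
\[
\norm{Z}_\X\ls\I^s+\norm{\rho(n)\Y^s_n}_{\ell^2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In Steps 1--4 we work on a finite time interval with finitely many frequencies. Thus $T_v$ is replaced by $\Pi_MT_v\Pi_M$, where $\Pi_M$ projects onto $|\xi|\le M$. This preserves \eqref{para} and \eqref{comm}, and it makes all norms finite.

\emph{Step 1 -- Removal of the data}

Let $u^{(1)}$ be the Stokes solution of Theorem \ref{stokes} with data $(u_0,f,d,H)$. The convolution in \eqref{conv} is bounded on each of our weighted $\ell^2$ spaces if $\delta$ is small. Hence the $\PP^r$ norms of $u^{(1)}$ obey the same weighted bounds as $\Y^r_n$, up to a multiple of $\I^r$. So does $\Gamma_1=\Pi(u^{(1)}_3+j)$ in $L^2H^{r+1/2}$.

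Let $u^{(2)}=u-u^{(1)}$. The pair $(u^{(2)},\eta)$ solves \eqref{mode} with $u^{(2)}(0)=0$, $F=-\C u^{(1)}$, and $\Gamma=\Gamma_1-T_v\eta$. For a weight $W(t,\omega)$, set
\[
\mathsf E=\sum_\xi W^2Q_\xi,\qquad \mathsf D=\sum_\xi\sa W^2Q_\xi.
\]
Let $W_r=\omega^{r+1/2}(1+S\omega)^{1/2}$ and $\sbb=\sa/(1+S\omega)$. Then $\omega^{-1}\le\sbb\le\min\{1,\sa\}$, and
\begin{equation}\label{W0}
W_r^2/\G\ls\omega^{2r+1},\qquad \sa\omega^{-4}W_r^2\ls\omega^{2r-1},\qquad \sa W_r^2\approx\G^2\omega^{2r-1}/\sbb.
\end{equation}

\emph{Step 2 -- The surface in item (1)}

Take $W=W_r$, and note that $W_r\ls\omega^{r+1/2}(1+\sa^{1/2})$. Multiply \eqref{Qineq} by $W^2$ and sum, using \eqref{para}, \eqref{comm}, and \eqref{W0}. With $\mathsf k(t)=\norm{v}_{s_0+1/2}$ and any $\epsilon>0$, we get
\[
\dt\mathsf E+c\mathsf D\le(2\nu'+\epsilon+C\mathsf k+C\mathsf k^2)\mathsf E+C_\epsilon\big(\norm{u^{(1)}}_{r-1,2}^2+\norm{\Gamma_1}_{r+1/2}^2\big).
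\]
The integral of the coefficient of $\mathsf E$ over any unit interval is at most $2\nu''$, for some $\nu''<\nu$. Gronwall's inequality then bounds the $\ell^2$ norms of
\[
e^{-\nu n}\se^r_n\quad\text{and}\quad e^{-\nu n}\Big(\int_n^{n+1}\sum_\xi\G^2\omega^{2r-1}Q_\xi\Big)^{1/2}
\]
by the right side in item (1).

\emph{Step 3 -- The surface in item (2)}

Take $W=e^{\kappa t}(1+\delta\sbb t)^\beta W_s$. Then $|\p_\omega W|\ls W/\omega$ uniformly. Also $\dt W\le\delta(1+\beta)\sa W$, so the term containing $\dt W$ is absorbed by $c\mathsf D$ when $\delta$ is small. Since $W_s=\omega^{s+1/2}(\sa/\sbb)^{1/2}$ and $\beta>1/2$,
\[
W\ls\rho W_s\quad\text{and}\quad W\ls\omega^{s+1/2}(e^{\kappa t}+\rho\,\sa^{1/2}).
\]
The second bound estimates the contribution of $\Gamma_1$ to $\re(\Gamma\bar\eta)$ by $\norm{\Gamma_1}_{s+1/2}(e^{\kappa t}\mathsf E^{1/2}+\rho\mathsf D^{1/2})$. Hence \eqref{Qineq} with $\nu=0$ gives
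\[
\dt\mathsf E+c\mathsf D\le C(\mathsf k+\rho^2\mathsf k^2)\mathsf E+Ce^{\kappa t}\norm{\Gamma_1}_{s+1/2}\mathsf E^{1/2}+C\rho^2\big(\norm{u^{(1)}}_{s-1,2}^2+\norm{\Gamma_1}_{s+1/2}^2\big).
\]
Because $\beta>1/2$, we have $\norm{e^{\kappa t}\phi}_{L^1}\ls\norm{\rho\phi}_{L^2}$ for any $\phi(t)$. Therefore $\sup\mathsf E+\int\mathsf D$ is bounded by the square of the right side in item (2).

Next, $1+\sbb t\ge\sbb(1+t)$ and $\sbb\ge1/\omega$. For $s_0\le r\le s$ it follows that
\[
W\gtrsim e^{\kappa t}(1+t)^{s-r}W_r,\qquad \sa W^2\gtrsim e^{2\kappa t}(1+t)^{2(s-r)+1}\G^2\omega^{2r-1}.
\]
This controls $\se^r_n$ and $(\int_n^{n+1}\sum\G^2\omega^{2r-1}Q_\xi)^{1/2}$ with the weights that $\norm{Z}_\X$ assigns to $\se^r_n$ and $\sd^r_n$, respectively.

\emph{Step 4 -- The velocity and pressure}

Apply Theorem \ref{stokes} to $u$ itself. The new forcing terms are $-\C u$ and the extension $\chi e^{z|D|}(\G\eta\,e_3-2R\eta\,e_1)$. Their norms are bounded by
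\[
\norm{u}_{L^2H^{r-1,1}}+\norm{\G\eta}_{L^2H^{r-1/2}}+\norm{\dt\eta}_{L^2H^{r-1/2}}.
\]
The kinematic equation and \eqref{para} bound the last term by $\norm{u}_{L^2H^{r-1,1}}+\Y^r_n+\K_n\se^r_n$. We also have
\[
\norm{u}_{r-1,1}\le\epsilon\norm{u}_{r-1,2}+C_\epsilon\norm{u}_{r-1,0},\qquad
\norm{u^{(2)}}_{r-1,0}^2+\norm{\G\eta}_{r-1/2}^2\ls\sum_\xi\G^2\omega^{2r-1}Q_\xi.
\]
Take weighted $\ell^2$ norms, absorb the $\epsilon$ term, and use Steps 1--3. This bounds $\sd^r_n$ in both items.

\emph{Step 5 -- Existence and uniqueness}

In the truncated problem, $(u^{(2)},\eta)$ solves finitely many equations \eqref{mode}, coupled by a bounded operator whose norm is square integrable in time. Duhamel's formula solves this system, and Theorem \ref{stokes} supplies the regularity. The estimates are uniform in $M$, so a weak limit solves \eqref{linear}.

If $Z$ is a solution at level $r$ with zero data, then $\Pi_MZ$ solves the truncated problem with $j=-\Pi_MT_v(1-\Pi_M)\eta$. This tends to zero in $L^2H^{r-1/2}$ on finite intervals. The estimate at level $r-1$ shows that $Z=0$.
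\end{proof}

\section{The nonlinear problem}\label{sec_gwp}

Fix admissible data. Given $Z$ attaining these data, let $\mathcal T(Z)$ be the solution of \eqref{linear} with the $v,f,d,H,j$ that $Z$ generates. Admissibility guarantees that $\diverge u_0=d(0)$. The fixed points of $\mathcal T$ are the solutions of \eqref{flat}.

Suppose that $Z$, $\tilde Z$, and their images satisfy $\sup_n(\se^{s_0}_n+\sd^{s_0}_n)\le\ep$, with $\ep$ small. The difference of the images solves \eqref{linear} with coefficient $v$ and zero initial data. Its forcing is the difference of the forcing terms, plus $-T_{v-\tilde v}$ applied to the surface of $\mathcal T(\tilde Z)$. By \eqref{para}, Theorem \ref{nlin}, and Theorem \ref{lin}(1),
\begin{equation}\label{contract}
[\mathcal T(Z)-\mathcal T(\tilde Z)]_{s_0-1,\nu}\ls\ep\,[Z-\tilde Z]_{s_0-1,\nu}.
\end{equation}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{stable}]
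Let $\mathcal B$ be the set of $Z$ that attain the data, have $u=0$ on the bottom and $\int_\Sigma\eta=0$, and satisfy $\norm{Z}_\X\le C_1\I^s$. By weak lower semicontinuity, $\mathcal B$ is complete for the metric $[\,\cdot\,]_{s_0-1,1}$.

It is nonempty if $C_1$ is large. Indeed, take $p=0$, $\hat\eta=e^{-\sa t}\hat\eta_0$, and $u=e^{t(\Delta-1)}u_0$, where $\Delta$ has Dirichlet conditions on the bottom and Neumann conditions on top. The bound on $\eta$ follows from the properties of $W$ in Step 3 of the proof of Theorem \ref{lin}.

For $Z\in\mathcal B$, the factors in \eqref{tame} satisfy
\[
\se^{s_0}_n+\sd^{s_0}_n\ls(1+n)^{1/2-\beta}\norm{Z}_\X,\qquad \se^s_n\le\norm{Z}_\X.
\]
The sequences $e^{\kappa n}(1+n)^{1/2}\sd^s_n$ and $\rho(n)\sd^{s_0}_n$ have $\ell^2$ norm at most $\norm{Z}_\X$. Hence
\[
\norm{\rho(n)\K_n}_{\ell^2}\ls\norm{Z}_\X,\qquad \norm{\rho(n)\Y^s_n}_{\ell^2}\ls\norm{Z}_\X^2.
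\]
Theorem \ref{lin}(2) now gives $\norm{\mathcal T(Z)}_\X\le C\I^s+C(C_1\I^s)^2$. Thus $\mathcal T$ maps $\mathcal B$ to itself if $C_1$ is large and $\ep_0$ is small, and by \eqref{contract} it is a contraction. The same estimate \eqref{contract} proves uniqueness.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{unstable}]
We follow the familiar strategy of tracking a fastest growing mode, as in Guo-Strauss \cite{guo_strauss}. By the last assertion of Proposition \ref{lyap}, only finitely many eigenvalues have positive real part. Let $\Lambda>0$ be the largest real part, and let $Z^L$ be the real part of a corresponding normal mode. It is smooth, and the $L^2$ norm of $(u^L,\eta^L)$ is a constant multiple of $e^{\Lambda t}$.

Take $\eta_0=\ep\eta^L(0)$ and $u_0=\ep J^{-1}\nab\Phi\,u^L(0)$, with $\Phi$ determined by $\eta_0$. These data are admissible by the Piola identity, and they differ from those of $\ep Z^L$ by $O(\ep^2)$. Fix $\nu\in(\Lambda,2\Lambda)$ and a small $m_0>0$. Choose $N\in\mathbb N$ so that $m:=\ep e^{\Lambda N}$ lies in $[m_0e^{-\Lambda},m_0]$.

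On $[0,N]$, consider those $Z$ that attain the data, have $u=0$ on the bottom and $\int_\Sigma\eta=0$, and satisfy
\[
[Z-\ep Z^L]_{s,\nu}\le C_1m^2e^{-\nu N}.
\]
Since $\ep^2\le m^2e^{-\nu N}$, this set is nonempty for large $C_1$, by the extension used in the previous proof. If $C_1m_0\le1$, its elements satisfy $\se^s_n+\sd^s_n\ls me^{-\Lambda(N-n)}$.

The difference $\mathcal T(Z)-\ep Z^L$ solves \eqref{linear} with $j$ replaced by $j-\ep T_v\eta^L$. By \eqref{para} and \eqref{tame}, its forcing satisfies $\Y^s_n\ls m^2e^{-2\Lambda(N-n)}$. As $\nu<2\Lambda$, Theorem \ref{lin}(1) gives
\[
[\mathcal T(Z)-\ep Z^L]_{s,\nu}\le Cm^2e^{-\nu N},
\]
with $C$ independent of $C_1$. Hence, for $C_1$ large and $m_0$ small, $\mathcal T$ preserves the set, and it has a fixed point by \eqref{contract}. At time $N$, the $L^2$ norm of this solution is at least $cm-Cm^2$, which is bounded below independently of $\ep$.
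\end{proof}

\subsection{Optimality and the vanishing surface tension limit}

\begin{proof}[Proof of Theorem \ref{optimal}]
Take $u_0=0$ and $\eta_0=\ep\cos(\xi\cdot x)$. By Theorem \ref{lin}(1) at level $s_0-1$, with $T_v\eta$ treated as forcing, $Z/\ep$ converges to the solution of the linearized problem as $\ep\to0$. For that solution, \eqref{Qineq} gives $\int_0^\infty|\dt\hat\eta|^2\ls\sa|\hat\eta_0|^2$. Hence $|\hat\eta(t)|\ge|\hat\eta_0|/2$ whenever $\sa t\le c$. Item (1) follows by choosing $\omega$ comparable to a large multiple of $1+t$. Item (2) follows by choosing $\omega\approx S^{-1/2}$.

For item (3), note that $Z^\sigma$ solves the system with $S=0$ if we add $-S\mathfrak H(\eb)e_3$ to $H$, where $\mathfrak H$ acts in the horizontal variables. By Lemma \ref{product}, this term is $O(S)$ in $\Q^{s_0-1}$ on each unit interval. The proof of \eqref{contract} then shows that $[Z^\sigma-Z^0]_{s_0-1,1}\to0$, with the norm taken at $S=0$. Interpolation with \eqref{decay} gives convergence at each level $r<s$ on bounded time intervals. The uniform decay in \eqref{decay} extends this to $[0,\infty)$.
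\end{proof}

\appendix

\section{Stokes estimates}

We use the classical elliptic estimate for the Stokes system with stress conditions, in the form of \cite[Theorem A.3]{tice} with $\gamma=0$. If $\nab p-\diverge\sg u=f$ and $\diverge u=0$ in $\Omega$, with $(pI-\sg u)e_3=H$ on $\Sigma$ and $u=0$ on the bottom, then
\begin{equation}\label{elliptic}
\norm{u}_{H^2}+\norm{p}_{H^1}\ls\norm{f}_{L^2}+\norm{H}_{H^{1/2}(\Sigma)}.
\end{equation}

\begin{thm}\label{stokes}
Let $r\in\mathbb R$. Suppose that $d=0$ for $z<-1/2$, that $\diverge u_0=d(0)$, and that $u_0=0$ on the bottom. Then the problem
\[
\dt u+\nab p-\diverge\sg u=f,\quad\diverge u=d,\quad(pI-\sg u)e_3|_\Sigma=H,\quad u|_{z=-1}=0,\quad u(0)=u_0
\]
has a unique solution. For some $\delta_0>0$, it satisfies on $[n,n+1]$ the estimate
\begin{equation}\label{conv}
\norm{u}_{\PP^r}+\norm{p}_{L^2H^{r-1,1}}\ls e^{-\delta_0n}\norm{u_0}_{r-1,1}+\sum_{m\le n}e^{-\delta_0(n-m)}\Y^r_m,
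\end{equation}
where $\Y^r_m$ is taken with $j=0$.
\end{thm}

\begin{proof}
The problem commutes with $\langle D\rangle$, so we may take $r=1$.

Solve $\Delta\phi=d$ with zero Dirichlet data. Let $\tilde\chi(z)$ equal $1$ for $z\ge-1/2$ and vanish near $z=-1$. Then
\[
w=\tilde\chi\nab\phi-e_3\int_{-1}^z\tilde\chi'\p_3\phi
\]
has divergence $d$, vanishes on the bottom, and satisfies $\norm{w}_{\PP^1}+\norm{\sg w}_{\Q^1}\ls\norm{d}_{\Q^1}$. Subtracting $w$ reduces us to the case $d=0$.

Extend $f$ and $H$ evenly from $[n,n+1]$ to functions of period $2$ in time. At the temporal frequency $\tau$, the Lax-Milgram lemma and Korn's inequality give a weak solution. Let $M=1+|\tau|$. The energy identity and the trace inequality $\norm{u}_{L^2(\Sigma)}^2\ls\norm{u}_{L^2}\norm{u}_{H^1}$ yield
\[
M\norm{u}_{L^2}\ls\norm{f}_{L^2}+M^{1/4}\norm{H}_{L^2(\Sigma)}\ls\norm{f}_{L^2}+\norm{H}_{H^1}+M\norm{H}_{H^{-1}}.
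\]
The second step uses the trace inequality again and the interpolation bound $\norm{H}_{L^2}^2\ls\norm{H}_{H^1}\norm{H}_{H^{-1}}$. By \eqref{elliptic} and Parseval's identity, we obtain a periodic solution $\tilde u$ whose norm is at most $C\Y^1_n$.

On $[n,n+1]$ we have $u=\tilde u+e^{-(t-n)A}(u(n)-\tilde u(n))$. Here $A$ is the positive self-adjoint operator associated with $\frac12\norm{\sg u}_{L^2}^2$ on solenoidal fields that vanish on the bottom. Its domain lies in $H^2$ by \eqref{elliptic}. The spectral theorem bounds the solution on $[n,n+1]$ by $C(\norm{\sg u(n)}_{L^2}+\Y^1_n)$, and it gives
\[
\norm{\sg u(n+1)}_{L^2}\le e^{-\delta_0}\norm{\sg u(n)}_{L^2}+C\Y^1_n.
\]
Iteration proves \eqref{conv}. Uniqueness follows from the energy identity.
\end{proof}

\section{Analytic tools}

\subsection{Products in anisotropic spaces}

\begin{lem}\label{product}
Let $m>1/2$ and $a\ge0$, and let $(i,j,l)$ be one of $(1,1,1)$, $(1,0,0)$, $(0,1,0)$, $(0,0,-1)$. Then
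\[
\norm{FG}_{m+a,l}\ls\norm{F}_{m+a,i}\norm{G}_{m,j}+\norm{F}_{m,i}\norm{G}_{m+a,j},\qquad
\norm{FG}_{m-1,l}\ls\norm{F}_{m-1,i}\norm{G}_{m,j}.
\]
\end{lem}

\begin{proof}
Let $\langle F\rangle_{r,q}$ be the $\ell^2$ norm of $\omega^r\norm{\hat F(\xi,\cdot)}_{L^q(-1,0)}$. The one-dimensional Sobolev inequality and duality give
\[
\langle F\rangle_{r+1/2,\infty}\ls\norm{F}_{r,1},\qquad \norm{F}_{r,-1}\ls\langle F\rangle_{r-1/2,1}.
\]
We apply H\"older's inequality in $z$ and then the standard product rule $H^{r_1}\cdot H^{r_2}\subset H^{r_3}$ on $\Sigma$. This rule holds when $r_1+r_2>0$, $r_3\le\min\{r_1,r_2\}$, and $r_3<r_1+r_2-1$, and it depends only on the moduli of the Fourier coefficients.

For the last three triples with $a=0$, we use $(r_1,r_2,r_3)=(m+\frac12,m,m)$, $(m,m+\frac12,m)$, and $(m,m,m-\frac12)$. For the second estimate we lower $r_1$ and $r_3$ by one. All of these choices are allowed because $m>1/2$. The case $a>0$ follows from $\langle\xi\rangle^a\ls\langle\xi-\zeta\rangle^a+\langle\zeta\rangle^a$. The first triple follows from the next two by the Leibniz rule.
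\end{proof}

\subsection{One-dimensional inequalities}

\begin{lem}\label{oneD}
In the notation of Section \ref{sec_spec}, let
\[
\mu=2.46+\frac{4K}{1+K/2.46},\qquad \beta_k^2=\min\{4,2/k\}.
\]
Then for real $F\in\V$ and $E\in\V_0$,
\begin{gather}
\max\big\{(2.46+4K)|F'|^2,\ \mu(|F'|^2+K|F|^2),\ (3+4K)F(0)^2,\ 4\beta_k^{-2}F'(0)^2\big\}\le\norm{F}^2,\label{B1}\\
|yF'|^2+K|yF|^2\le\min\{\tfrac1{12},\tfrac1K\}\norm{F}^2,\qquad |yF|^2\le\min\{\tfrac1{180},\tfrac1{K^2}\}\norm{F}^2,\label{B2}\\
20|E'|^2\le|E''|^2,\qquad 237|E|^2\le|E''|^2,\qquad \Big|2yE-\int_0^yE\Big|^2\le\tfrac{19}{8640}|E''|^2.\label{B3}
\end{gather}
\end{lem}

\begin{proof}
Let $X=F''+KF$, so that $\norm{F}^2=|X|^2+4K|F'|^2$. Then $F(y)=k^{-1}\int_y^1\sin(k(t-y))X(t)\,dt$. This gives the pointwise bounds
\[
F'(y)^2+KF(y)^2\le\Big(\int_y^1|X(t)|\,dt\Big)^2\le(1-y)|X|^2,\qquad F(y)^2\le\tfrac13(1-y)^3|X|^2.
\]
Functions that vanish at $y=1$ satisfy Poincar\'e's inequality with constant $\pi^2/4>2.46$, and $F(0)^2\le|F'|^2$. Together these prove \eqref{B1}, apart from the bound with $\beta_k^2=2/k$. They also prove the bounds with $1/12$ and $1/180$ in \eqref{B2}.

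For $w=(1-ky)e^{-ky}$, integration by parts gives $-F'(0)=\int(X-2kF')w$. Since $|w|^2\le1/(4k)$, we get $F'(0)^2\le\norm{F}^2/(2k)$.

The identity $K|yF|^2=\int y^2XF+|yF'|^2-|F|^2$ and Cauchy's inequality give $K|yF|^2\le|X|^2/K+2|F'|^2$. This completes the proof of \eqref{B2}.

The best constants in the first two inequalities of \eqref{B3} are the classical eigenvalues of the clamped-pinned beam. They are $x_1^2$ and $x_2^4$, where $x_1=4.493\ldots$ and $x_2=3.926\ldots$ are the first positive roots of $\tan x=x$ and $\tan x=\tanh x$.

For the last inequality, write $2yE-\int_0^yE=\int_0^1\mathsf g(y,t)E''(t)\,dt$. Here $\mathsf g=-t^2/2$ for $t\le y$ and $\mathsf g=yt-3y^2/2$ for $t\ge y$. We have $\int_0^1t\,\mathsf g\,dt=\frac13y-\frac34y^2+\frac7{24}y^4$. Since $E''$ is orthogonal to $t$, the Cauchy-Schwarz inequality gives the constant
\[
\iint\mathsf g^2-3\int_0^1\Big(\int_0^1t\,\mathsf g\,dt\Big)^2dy=\frac1{72}-\frac{101}{8640}=\frac{19}{8640}.\qedhere
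\]
\end{proof}

\end{document}
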